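\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Result}{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\A}{\mathcal{A}}

\title[A short proof of global propagation of singularities]{A short proof of global propagation of singularities for magnetic mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannarsa, Cheng, Hong and Wei proved that, for a weak KAM solution of a magnetic mechanical system on a closed manifold, a trajectory of the generalized gradient flow that starts in the cut locus is singular at all positive times. We give a short proof that needs no regularization, no change of metric and no uniqueness theorem for the flow. It rests on one inequality: the energy gap at the initial point of a curve of short duration $h$ is at most $1/h+C$ times the excess action of the curve. A variant of this inequality gives the same propagation property for every $C^2$ Tonelli Hamiltonian, which answers a question of these authors.
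\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the theorem of Cannarsa, Cheng, Hong and Wei \cite{CCHWei2025} on the propagation of singularities for magnetic Hamilton--Jacobi equations.

Let $(M,g)$ be a connected closed Riemannian manifold, and let $\omega$ be a $1$-form and $V$ a function on $M$, both of class $C^2$. We write $\|\cdot\|_x$ for the norms that $g$ induces on $T_xM$ and $T_x^*M$. The magnetic Lagrangian and its Hamiltonian are
\begin{equation}\label{eq:magnetic}
L(x,v)=\tfrac12\|v\|_x^2-\omega_x(v)-V(x),\qquad
H(x,p)=\tfrac12\|p+\omega_x\|_x^2+V(x).
\end{equation}
Let $u$ be a weak KAM solution, that is, a viscosity solution on $M$ of
\begin{equation}\label{eq:HJ}
H(x,Du)=c,
\end{equation}
where $c$ is Ma\~n\'e's critical value. Its singular set $\Sing(u)$ consists of the points at which it has no differential. The \emph{excess action} of a Lipschitz curve $\xi\colon[a,b]\to M$ is
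\[
\A(\xi)=\int_a^b\bigl(L(\xi,\dot\xi)+c\bigr)\,ds+u(\xi(a))-u(\xi(b)).
\]
A point $x$ belongs to the cut locus $\Cut(u)$ if no $C^1$ curve $\xi\colon[0,t]\to M$ with $t>0$ and $\xi(0)=x$ is calibrated, i.e., has $\A(\xi)=0$.

Let $p_u^\#(x)$ be the point of the superdifferential $D^+u(x)$ at which $H(x,\cdot)$ is smallest. A \emph{trajectory} of the generalized gradient flow is a Lipschitz curve $\gamma\colon I\to M$, defined on an interval $I$ with least element $0$, such that
\begin{equation}\label{eq:flow}
\dot\gamma(t)=H_p\bigl(\gamma(t),p_u^\#(\gamma(t))\bigr)\qquad\text{for a.e. }t\in I.
\end{equation}
Trajectories defined on $[0,+\infty)$ exist from every point \cite{CY2009,CCHW2024}. We measure how singular a point is by the \emph{energy gap}
\[
E(x)=c-H\bigl(x,p_u^\#(x)\bigr)\ge0,
\]
which is positive exactly on $\Sing(u)$.

\begin{Result}
Let $H$ be as in \eqref{eq:magnetic}. There is a constant $\Lambda=\Lambda(H,u)$ such that $t\mapsto e^{\Lambda t}E(\gamma(t))$ is nondecreasing along every trajectory $\gamma$. Moreover:
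\begin{enumerate}
\item[(i)] if $\gamma(0)\in\Sing(u)$, then $\gamma(t)\in\Sing(u)$ for all $t\ge0$ in $I$;
\item[(ii)] if $\gamma(0)\in\Cut(u)$, then $\gamma(t)\in\Sing(u)$ for all $t>0$ in $I$.
\end{enumerate}
(See Theorem~\ref{thm:magnetic}.)
\end{Result}

Assertions (i) and (ii) are Theorem~3.12 and Corollary~3.13 of \cite{CCHWei2025}, which together form the main theorem of that paper. The hypothesis $V(\gamma(0))<c$ made there will not be needed. The time $t=0$ has to be left out of (ii); see Remark~\ref{rem:zero}.

The proof has three steps.
\begin{enumerate}
\item[--] The excess action of any curve is nonnegative. On a trajectory it is the integral of $E$.
\item[--] We move the initial point of a curve $\xi\colon[0,h]\to M$ and use that the excess action stays nonnegative. This confines $D^+u(\xi(0))$ to a ball, and gives $E(\xi(0))\le(1/h+C)\A(\xi)$.
\item[--] Hence $G(h)=\int_{T-h}^TE(\gamma(t))\,dt$ satisfies $G'\le(1/h+C)G$. If $\gamma(T)\notin\Sing(u)$, then $G(h)=o(h)$, and so $G$ vanishes.
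\end{enumerate}

Local propagation along generalized characteristics goes back to \cite{AC2002}. Global propagation was proved for the distance function in \cite{ACNS2013}, for evolutionary equations with a quadratic Hamiltonian in \cite{CMS2015}, and for mechanical systems on the torus in \cite{ACCM2024}; see also the work of Albano on quadratic Hamiltonians reported in the introduction of \cite{CCHW2024}. The proof in \cite{CCHWei2025} passes to a conformal metric and a new time variable, bounds the almost everywhere defined Hessian of $u$, transfers the bound to mollifications of $u$ as in \cite{CY2009}, and identifies the limit of the smooth flows by a uniqueness theorem. For (ii) it also calls on a propagation theorem from \cite{CCHW2024}. None of these steps occurs below. We use only the textbook properties of $u$ listed in Proposition~\ref{pro:standard}.

Several of our ingredients are known. The excess action was used to study singular characteristics by Khanin and Sobolevski \cite{KS2016} and by Str\"omberg and Ahmadzadeh \cite{SA2014}, and its value on a trajectory is the energy dissipation identity of \cite{CCHW2024}. Our variation of curves is the usual one for proving that the minimal action in time $h$ is semiconcave with a constant of order $1/h$; see \cite{CS2004,CC2017}, and \cite{CCHWei2026} for related estimates on the cut locus. We combine it with the classical bound $|Df|^2\le2Kf$ for a nonnegative $K$-semiconcave function $f$. Sharp semiconcavity constants, for the squared distance and for Hopf's formula, already play a role in \cite{ACNS2013,CMS2015}. What we add is the bound of $E$ by $\A$ with coefficient exactly $1$ in front of $1/h$, and its use backwards in time from a point of differentiability.

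The definitions above make sense for any \emph{Tonelli Hamiltonian}, that is, any $H\in C^2(T^*M)$ that is superlinear in $p$ and has $H_{pp}>0$, with $L$ its Legendre transform. In this generality a different family of curves, the intrinsic characteristics, propagates singularities globally \cite{CC2017}. Trajectories of \eqref{eq:flow} are known to preserve $\Cut(u)$, and those starting in $\Cut(u)$ are singular on a dense set of times \cite{CCHW2024}; see the survey \cite{CH2026}. Whether they remain in $\Sing(u)$ is left open in \cite{CCHW2024} and is stated as a conjecture in \cite{CCHWei2025}. Since our argument does not rely on uniqueness of trajectories, a small modification of it settles this question.

\begin{Result}
Assertions (i) and (ii) hold for every Tonelli Hamiltonian $H$, every weak KAM solution $u$ and every trajectory of \eqref{eq:flow}. (See Theorem~\ref{thm:Tonelli}.)
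\end{Result}

Section~\ref{sec:pre} contains the preliminaries. Main Result~1 is proved in Subsection~\ref{sec:magnetic}. Subsection~\ref{sec:Tonelli}, which is not needed for it, contains the proof of Main Result~2.

\section{Preliminaries}\label{sec:pre}

In this section $H$ is any Tonelli Hamiltonian, for instance \eqref{eq:magnetic}. Replacing $H$ by $H-c$ and $L$ by $L+c$, we assume from now on that $c=0$.

Fix finitely many charts whose images contain the closed ball $B=\{|x|\le2\}\subset\R^n$ and such that every point of $M$ has $|x|<1$ in one of them. Here $|\cdot|$ is the Euclidean norm, which on $B$ is uniformly equivalent to $\|\cdot\|_x$. Let $D^*u(x)$ be the set of limits of $Du(x_k)$ over sequences $x_k\to x$ of points of differentiability.

We shall use the following standard facts. They say that $u$ is semiconcave with linear modulus \cite{Fathi,Rifford2008}, that it has the properties common to all such functions \cite[Propositions 3.1.5, 3.3.1, 3.3.4 and Theorem 3.3.6]{CS2004}, and that it solves \eqref{eq:HJ} wherever it is differentiable.

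\begin{Pro}\label{pro:standard}
The function $u$ is Lipschitz and has the following properties.
\begin{enumerate}
\item[(a)] There is $K\ge0$ such that, in each of the charts,
\[
u(y)\le u(x)+p\cdot(y-x)+K|y-x|^2\qquad\text{for }x,y\in B,\ p\in D^+u(x).
\]
\item[(b)] The set $\{(x,p):p\in D^+u(x)\}$ is compact in $T^*M$. Each $D^+u(x)$ is nonempty, and it is a single point if and only if $x\notin\Sing(u)$.
\item[(c)] $D^+u(x)$ is the convex hull of $D^*u(x)$, and $H(x,\cdot)=0$ on $D^*u(x)$.
\end{enumerate}
\end{Pro}

By (c) and the strict convexity of $H(x,\cdot)$, the function $E(x)=\max_{p\in D^+u(x)}(-H(x,p))$ is nonnegative, and it vanishes if and only if $D^+u(x)$ is a single point. Thus
\begin{equation}\label{eq:sing}
\Sing(u)=\{E>0\}.
\end{equation}
By (b), $E$ is bounded and upper semicontinuous, and all trajectories have a common Lipschitz constant $R_0$.

\begin{Lem}\label{lem:action}
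Every Lipschitz curve $\xi$ has $\A(\xi)\ge0$. Every trajectory $\gamma$ satisfies
\begin{equation}\label{eq:identity}
\A(\gamma|_{[a,b]})=\int_a^bE(\gamma(t))\,dt .
\end{equation}
If $E\circ\gamma\equiv0$ on $[0,T]$ for some $T>0$, then $\gamma(0)\notin\Cut(u)$.
\end{Lem}

\begin{proof}
Let $t$ be a time at which $\xi$ and $u\circ\xi$ are differentiable, and let $p=p_u^\#(\xi(t))$. By (a),
$u(\xi(t+\tau))-u(\xi(t))\le\tau\,p\cdot\dot\xi(t)+o(\tau)$
for both signs of $\tau$. Hence $(u\circ\xi)'(t)=p\cdot\dot\xi(t)$, and Fenchel's inequality gives
\[
L(\xi,\dot\xi)-(u\circ\xi)'\ge-H(\xi,p)=E(\xi)\ge0
\]
at time $t$. The first inequality is an equality when $\dot\xi=H_p(\xi,p)$. Integrating, we obtain the first two claims.

If $E\circ\gamma\equiv0$ on $[0,T]$, then $D^+u(\gamma(t))$ is a single point for these $t$, and by (b) it depends continuously on $t$. So $\gamma|_{[0,T]}$ is $C^1$ by \eqref{eq:flow}, and it is calibrated by \eqref{eq:identity}.
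\end{proof}

\section{Global propagation of singularities}

\subsection{Magnetic case}\label{sec:magnetic}

Here $L$ and $H$ are given by \eqref{eq:magnetic}.

\begin{Lem}\label{lem:key}
For each $R>0$ there are $C,h_0>0$ such that every $R$-Lipschitz curve $\xi\colon[0,h]\to M$ with $0<h\le h_0$ satisfies
\[
E(\xi(0))\le\Bigl(\frac1h+C\Bigr)\A(\xi).
\]
\end{Lem}

\begin{proof}
Put $x=\xi(0)$ and work in a chart in which $|x|<1$. All constants, including those in $O(\cdot)$, depend only on $H$, $u$ and $R$.

\emph{Step 1: moving the initial point.} Let $\rho$ be a constant, to be chosen in Step~2. For $w\in\R^n$ with $|w|\le\rho$, set
\[
\xi_w(s)=\xi(s)+(s-h)w,\qquad \ell(w)=\frac1h\int_0^hL(\xi_w,\dot\xi_w)\,ds .
\]
We take $h_0\le1$ so small that all these curves lie in $B$. The curve $\xi_w$ goes from $x-hw$ to $\xi(h)$. Therefore Lemma~\ref{lem:action} and Proposition~\ref{pro:standard}(a) give, for every $p\in D^+u(x)$,
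\begin{equation}\label{eq:compare}
0\le\frac{\A(\xi_w)}h\le\frac{\A(\xi)}h+\ell(w)-\ell(0)-p\cdot w+Kh|w|^2 .
\end{equation}
Differentiating under the integral sign, we find
\begin{align}
q:=D\ell(0)&=\frac1h\int_0^h\bigl(L_v(\xi,\dot\xi)+(s-h)L_x(\xi,\dot\xi)\bigr)\,ds,\label{eq:first}\\
D^2\ell(w)&=\frac1h\int_0^hL_{vv}(\xi_w,\dot\xi_w)\,ds+O(h).\label{eq:second}
\end{align}

\emph{Step 2: $D^+u(x)$ lies in a ball centered at $q$.} The bound on $q$ given by \eqref{eq:first} does not involve $\rho$. So we may choose $\rho$ with $|(p-q)^\sharp|\le\rho$ for all $p\in D^+u(x)$, where $\sharp$ denotes the vector dual to a covector under $g_x$. Since $L_{vv}(y,v)=g_y$ and $\xi_w(s)=x+O(h)$, formula \eqref{eq:second} reads $D^2\ell(w)=g_x+O(h)$. By Taylor's formula, \eqref{eq:compare} becomes
\[
(p-q)\cdot w-\frac{1+Ch}2\,\|w\|_x^2\le\frac{\A(\xi)}h
\]
for a suitable $C>0$. The choice $w=(p-q)^\sharp/(1+Ch)$ yields
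\begin{equation}\label{eq:ball}
\tfrac12\|p-q\|_x^2\le\Bigl(\frac1h+C\Bigr)\A(\xi)\qquad\text{for all }p\in D^+u(x).
\end{equation}

\emph{Step 3: conclusion.} The function $a(p)=\frac12\|p-q\|_x^2-H(x,p)$ is affine, because the quadratic terms cancel. On $D^*u(x)$ we have $H(x,\cdot)=0$, so $a\le(1/h+C)\A(\xi)$ there by \eqref{eq:ball}. The same bound then holds on the convex hull $D^+u(x)$. Since $E(x)\le a(p_u^\#(x))$, the lemma follows.
\end{proof}

\begin{The}[Global propagation of singularities]\label{thm:magnetic}
There is $\Lambda=\Lambda(H,u)$ such that every trajectory $\gamma\colon I\to M$ satisfies
\begin{equation}\label{eq:decay}
E(\gamma(t))\le e^{\Lambda(T-t)}E(\gamma(T))\qquad\text{for }0\le t\le T,\ T\in I.
\end{equation}
Assertions {\rm(i)} and {\rm(ii)} of Main Result~1 hold.
\end{The}

\begin{proof}
Take $C,h_0$ from Lemma~\ref{lem:key} with $R=R_0$. Fix $T>0$ in $I$, and for $0<h\le\min\{h_0,T\}$ define
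\begin{equation}\label{eq:G}
G(h)=\int_{T-h}^TE(\gamma(t))\,dt=\A(\gamma|_{[T-h,T]}).
\end{equation}
The lemma, applied to $\gamma|_{[T-h,T]}$, says that
\begin{equation}\label{eq:ode}
E(\gamma(T-h))\le\Bigl(\frac1h+C\Bigr)G(h).
\end{equation}
The function $G$ is Lipschitz, and the left side of \eqref{eq:ode} equals $G'(h)$ for a.e.\ $h$. Hence $e^{-Ch}G(h)/h$ is nonincreasing. Its limit as $h\to0^+$ is at most $E(\gamma(T))$, since $E$ is upper semicontinuous. Thus $G(h)\le he^{Ch}E(\gamma(T))$, and \eqref{eq:ode} gives
\[
E(\gamma(T-h))\le(1+Ch)e^{Ch}E(\gamma(T))\le e^{2Ch}E(\gamma(T)).
\]
This is \eqref{eq:decay} with $\Lambda=2C$ when $T-t\le h_0$. The general case follows by subdividing $[t,T]$.

Now suppose that $\gamma(T)\notin\Sing(u)$ for some $T>0$. By \eqref{eq:sing} and \eqref{eq:decay}, $E\circ\gamma\equiv0$ on $[0,T]$. So $\gamma(0)\notin\Sing(u)$ by \eqref{eq:sing}, and $\gamma(0)\notin\Cut(u)$ by Lemma~\ref{lem:action}. This proves (i) and (ii).
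\end{proof}

\begin{Rem}
Compactness of $M$ served only to make the constants uniform. The proof applies to a viscosity solution that is locally semiconcave with linear modulus on an open subset of any Riemannian manifold, with $\Lambda$ depending on a compact neighborhood of $\gamma([0,T])$. With $\omega=0$, $V=0$ and $c=\frac12$, this gives the result for the eikonal equation in \cite[Theorem 3.3]{CCHWei2025}.
\end{Rem}

\begin{Rem}\label{rem:zero}
The introduction of \cite{CCHWei2025} states (ii) for $t\ge0$, whereas Corollary~3.13 there has $t>0$. The latter is the correct range, because a cut point need not be singular. For example, let $d$ be the distance to the complement of a small noncircular ellipse in a flat two-dimensional torus, and let $\varepsilon>0$ be less than the least radius of curvature of the ellipse. Take a smooth nondecreasing $F$ with $F=0$ on $[0,\varepsilon/2]$ and $F'=1$ on $[\varepsilon,+\infty)$. Then $u=F(d)$ is a weak KAM solution for $\omega=0$, $V=-\frac12F'(d)^2$ and $c=0$. Its singular set is an open segment of the major axis. The two ends of this segment are cut points at which $u$ is differentiable and $V<c$.
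\end{Rem}

\begin{Rem}
The second result of \cite{CCHWei2025}, on the existence of singular points, is independent of propagation. For completeness we recall its argument, without the normalization $c=0$. If $\chi(M)\ne0$ and $\Sing(u)=\emptyset$, then the continuous $1$-form $Du+\omega$ has a zero by the Poincar\'e--Hopf theorem. By \eqref{eq:HJ}, $V\le c$ on $M$, with equality at that zero, so $c=\max V$. If also $V\equiv0$, then \eqref{eq:HJ} shows that $\omega=-Du$ is exact.
\end{Rem}

\subsection{Tonelli case}\label{sec:Tonelli}

Now $H$ is any Tonelli Hamiltonian, so that $L$ is $C^2$ and superlinear, with $L_{vv}>0$. We need one more classical fact, Tonelli's theorem \cite{Fathi}: among the absolutely continuous curves $[0,h]\to M$ with given endpoints there is one of least action, and it is a $C^2$ solution of the Euler--Lagrange equation. In particular, the energy $H(\xi,L_v(\xi,\dot\xi))$ is constant along such a minimizer $\xi$.

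\begin{Lem}\label{lem:Tonelli}
For each $R>0$ there are $C,h_0>0$ such that every $R$-Lipschitz curve $\xi\colon[0,h]\to M$ with $0<h\le h_0$ satisfies
\[
E(\xi(0))\le\min\Bigl\{\frac{\A(\xi)}h+Ch,\ \frac32\,\frac{\A(\xi)}h\Bigr\}.
\]
\end{Lem}

\begin{proof}
Replace $\xi$ by a minimizer with the same endpoints; this does not increase $\A(\xi)$. At some time the value of $L$ on the minimizer is at most $\max\{L(y,v):\|v\|_y\le R\}$. By superlinearity and conservation of energy, its speed is therefore bounded at all times by a constant depending only on $L$ and $R$.

Step~1 in the proof of Lemma~\ref{lem:key} did not use the form of $L$, and we keep its notation. Put $v=\dot\xi(0)$, and choose $\rho$ so that $|H_p(x,p)-v|\le\rho$ for all $p\in D^+u(x)$. The Euler--Lagrange equation bounds $\ddot\xi$, so
\begin{equation}\label{eq:close}
(\xi_w(s),\dot\xi_w(s))=(x,v+w)+O(h).
\end{equation}
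It also shows that the integrand in \eqref{eq:first} is the derivative of $(s-h)L_v(\xi,\dot\xi)$, whence $D\ell(0)=L_v(x,v)$. Consequently
\[
r(w):=\ell(w)-\ell(0)-L(x,v+w)+L(x,v)+Kh|w|^2
\]
satisfies $r(0)=0$ and $Dr(0)=0$. By \eqref{eq:close}, $r=O(h)$. By \eqref{eq:second}, \eqref{eq:close} and the uniform continuity of $L_{vv}$ on compact sets, $D^2r\to0$ uniformly as $h\to0$. Hence
\begin{equation}\label{eq:r}
r(w)\le\min\{Ch,\ \varepsilon(h)|w|^2\}\qquad\text{for }|w|\le\rho,
\end{equation}
where $\varepsilon(h)\to0$ as $h\to0$, independently of $\xi$.

This time we use the affine function $a(p)=L(x,v)-p\cdot v$. Let $p\in D^*u(x)$ and $w=H_p(x,p)-v$. Then $L_v(x,v+w)=p$, and $L(x,v+w)=p\cdot(v+w)$ because $H(x,p)=0$. So \eqref{eq:compare} reads
\begin{equation}\label{eq:a}
a(p)\le\frac{\A(\xi)}h+r(w).
\end{equation}
Since $L_{vv}$ is uniformly positive definite on compact sets, there is a constant $\mu>0$ such that
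\[
a(p)=L(x,v)-L(x,v+w)+L_v(x,v+w)\cdot w\ge\mu|w|^2 .
\]
Reduce $h_0$ so that $\varepsilon(h)\le\mu/3$ for $h\le h_0$. Then \eqref{eq:r} gives $r(w)\le\min\{Ch,a(p)/3\}$, and \eqref{eq:a} gives
\[
a(p)\le\min\Bigl\{\frac{\A(\xi)}h+Ch,\ \frac32\,\frac{\A(\xi)}h\Bigr\}.
\]
As $a$ is affine, this bound extends from $D^*u(x)$ to $D^+u(x)$. Finally, $E(x)\le a(p_u^\#(x))$ by Fenchel's inequality.
\end{proof}

\begin{The}\label{thm:Tonelli}
Let $H$ be a Tonelli Hamiltonian, $u$ a weak KAM solution and $\gamma\colon I\to M$ a trajectory of \eqref{eq:flow}. If $\gamma(0)\in\Sing(u)$ or $\gamma(0)\in\Cut(u)$, then $\gamma(t)\in\Sing(u)$ for all $t>0$ in $I$.
\end{The}

\begin{proof}
Suppose that $E(\gamma(T))=0$ for some $T>0$. Take $C,h_0$ from Lemma~\ref{lem:Tonelli} with $R=R_0$, and define $G(h)$ by \eqref{eq:G} for $0<h\le\min\{h_0,T\}$. Upper semicontinuity of $E$ gives $G(h)=o(h)$.

The first bound in the lemma shows that $(G/h)'\le C$ a.e., so $G(h)\le Ch^2$. The second shows that $h^{-3/2}G(h)$ is nonincreasing. This nonnegative function tends to $0$ as $h\to0^+$, so $G\equiv0$. The second bound now gives $E(\gamma(T-h))=0$ for every $h\le\min\{h_0,T\}$.

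Repeating the argument finitely many times, we get $E\circ\gamma\equiv0$ on $[0,T]$. By \eqref{eq:sing} and Lemma~\ref{lem:action}, $\gamma(0)$ lies neither in $\Sing(u)$ nor in $\Cut(u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC2002}
P.~Albano and P.~Cannarsa.
\newblock Propagation of singularities for solutions of nonlinear first order partial differential equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 162(1):1--23, 2002.

\bibitem{ACCM2024}
P.~Albano, P.~Cannarsa, W.~Cheng, and C.~Mendico.
\newblock Long-time behavior of generalized gradient flows of solutions to Hamilton--Jacobi equations.
\newblock arXiv:2410.20943, 2024.

\bibitem{ACNS2013}
P.~Albano, P.~Cannarsa, K.~T. Nguyen, and C.~Sinestrari.
\newblock Singular gradient flow of the distance function and homotopy equivalence.
\newblock {\em Math. Ann.}, 356(1):23--43, 2013.

\bibitem{CC2017}
P.~Cannarsa and W.~Cheng.
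\newblock Generalized characteristics and Lax--Oleinik operators: global theory.
\newblock {\em Calc. Var. Partial Differential Equations}, 56(5):Art.~125, 2017.

\bibitem{CCHW2024}
P.~Cannarsa, W.~Cheng, J.~Hong, and K.~Wang.
\newblock Variational construction of singular characteristics and propagation of singularities.
\newblock arXiv:2409.00961, 2024.

\bibitem{CCHWei2025}
P.~Cannarsa, W.~Cheng, J.~Hong, and W.~Wei.
\newblock Global propagation of singularities for magnetic mechanical systems.
\newblock arXiv:2509.13433, 2025.

\bibitem{CCHWei2026}
P.~Cannarsa, W.~Cheng, J.~Hong, and W.~Wei.
\newblock On the cut locus of Hamilton--Jacobi equations I: structure and propagation via the touching approach.
\newblock arXiv:2609.02879, 2026.

\bibitem{CMS2015}
P.~Cannarsa, M.~Mazzola, and C.~Sinestrari.
\newblock Global propagation of singularities for time dependent Hamilton--Jacobi equations.
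\newblock {\em Discrete Contin. Dyn. Syst.}, 35(9):4225--4239, 2015.

\bibitem{CS2004}
P.~Cannarsa and C.~Sinestrari.
\newblock {\em Semiconcave functions, Hamilton--Jacobi equations, and optimal control}.
\newblock Birkh\"auser, Boston, 2004.

\bibitem{CY2009}
P.~Cannarsa and Y.~Yu.
\newblock Singular dynamics for semiconcave functions.
\newblock {\em J. Eur. Math. Soc.}, 11(5):999--1024, 2009.

\bibitem{CH2026}
W.~Cheng and J.~Hong.
\newblock Recent progress in generalized Hamiltonian gradient flow: Singularities.
\newblock arXiv:2605.04658, 2026.

\bibitem{Fathi}
A.~Fathi.
\newblock {\em Weak KAM theorem in Lagrangian dynamics}.
\newblock Lecture notes, tenth preliminary version, 2008.

\bibitem{KS2016}
K.~Khanin and A.~Sobolevski.
\newblock On dynamics of Lagrangian trajectories for Hamilton--Jacobi equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 219(2):861--885, 2016.

\bibitem{Rifford2008}
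L.~Rifford.
\newblock On viscosity solutions of certain Hamilton--Jacobi equations: regularity results and generalized Sard's theorems.
\newblock {\em Comm. Partial Differential Equations}, 33:517--559, 2008.

\bibitem{SA2014}
T.~Str\"omberg and F.~Ahmadzadeh.
\newblock Excess action and broken characteristics for Hamilton--Jacobi equations.
\newblock {\em Nonlinear Anal.}, 110:113--129, 2014.

\end{thebibliography}

\end{document}
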